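\documentclass[leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[A short proof for PDEs with Caputo time derivatives]{A short proof of existence and uniqueness of viscosity solutions for second order PDEs with Caputo time fractional derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Namba's comparison and existence theorems for fully nonlinear second order equations with a Caputo time derivative are given a short proof, for both Dirichlet and Neumann conditions. The time variables are maximized out, and the classical elliptic theorem of sums is applied to the resulting functions of space. No regularized equation, no nonlocal version of Ishii's lemma and no separate treatment of the terminal time is needed.
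\end{abstract}

\maketitle

\section{Introduction}
Fix $T>0$, $\alpha\in(0,1)$ and a bounded domain $\Omega\subset\mathbf{R}^d$. This note deals with the equation
\begin{equation}\label{e:main}
\partial_t^\alpha u+F(t,x,u,\nabla u,\nabla^2u)=0\quad\text{in $(0,T]\times\Omega$,}
\end{equation}
in which $F$ is continuous and degenerate elliptic and
$$
\partial_t^\alpha u(t,x)=\frac{1}{\Gamma(1-\alpha)}\int_0^t\frac{\partial_su(s,x)}{(t-s)^\alpha}\,ds
$$
is the Caputo derivative.

Viscosity solutions entered this subject through Allen's work on regularity \cite{A}. Giga and Namba \cite{GN} established well-posedness for first order equations on the torus. Namba \cite{N} studied \eqref{e:main} with the Dirichlet condition in the strong sense and with the Neumann condition in the viscosity sense. In each case he proved a comparison principle and obtained a unique continuous solution between given barriers. Independently, Topp and Yangari \cite{TY} treated the whole space, allowing operators that are nonlocal in $x$ as well. Later work builds on these proofs. Giga, Liu and Mitake \cite{GLM} use the comparison principles to prove convergence of a discrete scheme, and del Teso, Quir\'os and Rossi \cite{DQR} adapt the argument of \cite{TY} to an obstacle problem.

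The hard part is comparison for second order equations. The theorem of sums of Crandall and Ishii \cite{CI,CIL} produces only limits of jets, and the test functions behind the approximating jets give no uniform control of a singular integral; see \cite{JK,BI}. Both existing proofs regularize the solutions. Namba takes sup- and inf-convolutions in space and time, derives the perturbed equations they satisfy, and proves a fractional version of Ishii's lemma. He then needs an accessibility lemma at $t=T$, and repeats the construction for the Neumann problem. Topp and Yangari use convolutions in time (see the account in \cite{DQR}).

Our aim is to prove \cite[Theorems 3.4, 3.5, 5.7 and 5.8]{N} without this machinery. They appear below as Theorems \ref{t:compD}, \ref{t:exD}, \ref{t:compN} and \ref{t:exN}. The hypotheses are those of \cite{N}, with a necessary correction of a misprint (Remark \ref{r:order}). The only substantial result we quote is the theorem of sums in its usual elliptic form.

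The idea is as follows. Double the variables, and let $(\bar t,\bar x,\bar s,\bar y)$ be a maximum point. With $m=(\bar t+\bar s)/2$ and $\psi(t)=|t-m|^2/\delta$, the penalty $|t-s|^2/(2\delta)$ can be replaced by the separated penalty $\psi(t)+\psi(s)$. We apply the theorem of sums to
$$
U(x)=\max_t\{u(t,x)-\psi(t)\}\quad\text{and}\quad V(y)=\min_s\{v(s,y)+\psi(s)\}.
$$
A polynomial $P$ that touches $U$ gives the test function $\psi(t)+P(x)$ for $u$. Its Caputo derivative does not involve $P$, so limits of jets cause no trouble. This observation is Lemma \ref{l:key}, and the rest is close to the elliptic argument.

Several ingredients are borrowed. Maximizing out some variables before using the theorem of sums is a device of Lions for equations in Hilbert spaces \cite{L,CKS}. The function $U$ is the time sup-convolution used in \cite{N,TY}, evaluated at the single time $m$, although we never need an equation for that convolution. The approximation at the end of Section \ref{s:key} is a one-variable form of the usual proof that different definitions of nonlocal viscosity solutions agree \cite{Ar,BI,N}. That the initial value supplies the strict inequality was observed in \cite{GN}. Existence follows Ishii's version of Perron's method \cite{I}, and the Neumann condition is handled as in \cite[Section 7.B]{CIL}.

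Section 2 fixes the definitions and recalls the theorem of sums. Section 3 treats the Dirichlet problem, using a lemma that is proved in Section 4. Section 5 treats the Neumann problem and ends with a remark on other memory kernels.

\section{Definition of a solution and basic tools}
We set up both problems at once. In the \emph{Dirichlet case} let $O=\Omega$. In the \emph{Neumann case} let $O=\overline\Omega$, where $\Omega$ is of class $C^1$ with outward unit normal $n$. Put
$$
Q=[0,T]\times\overline\Omega,\qquad \Sigma=Q\setminus((0,T]\times O).
$$
Thus $\Sigma$ is the parabolic boundary in the first case and $\{0\}\times\overline\Omega$ in the second. Throughout, $F$ is continuous on $(0,T]\times O\times\mathbf{R}\times\mathbf{R}^d\times\mathbf{S}^d$, where $\mathbf{S}^d$ is the space of symmetric matrices with the operator norm. We write usc and lsc for upper and lower semicontinuous, and $u^*$, $u_*$ for the corresponding envelopes.

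Every function of time is extended by $f(t)=f(0)$ for $t<0$. Define
$$
M[f](t)=\int_0^\infty\big(f(t)-f(t-\tau)\big)\,d\mu(\tau),\qquad d\mu(\tau)=\frac{\alpha}{\Gamma(1-\alpha)}\frac{d\tau}{\tau^{1+\alpha}}.
$$
This is the operator $J+K_{(0,t)}$ of \cite{N}, and it equals $\partial_t^\alpha f$ when $f\in C^1([0,T])$. For functions of $(t,x)$ it acts with $x$ fixed. We shall use only two properties of $\mu$:
\begin{equation}\label{e:mu}
\int_0^\infty\min\{\tau,1\}\,d\mu(\tau)<\infty,\qquad c_0:=\mu([T,\infty))>0.
\end{equation}

A \emph{test function} is an element $\varphi$ of $C^{1,2}((0,T]\times O)\cap C([0,T]\times O)$. It \emph{touches $u$ from above} at $z\in(0,T]\times O$ if $\varphi\ge u$ on $[0,T]\times O$ and $\varphi(z)=u(z)$. Touching from below is defined by the opposite inequality. We abbreviate
$$
L[\varphi]=M[\varphi]+F(t,x,\varphi,\nabla\varphi,\nabla^2\varphi).
$$

\begin{definition}\label{d:sol}
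A function $u:Q\to\mathbf{R}$ is a \emph{subsolution} if $u^*<\infty$ on $[0,T]\times O$ and, whenever a test function $\varphi$ touches $u^*$ from above at $z=(t,x)$,
\begin{equation}\label{e:sub}
L[\varphi](z)\le0,\quad\text{or}\quad x\in\partial\Omega\ \text{ and }\ \nabla\varphi(z)\cdot n(x)\le0.
\end{equation}
It is a \emph{supersolution} if $u_*>-\infty$ on $[0,T]\times O$ and \eqref{e:sub} holds with both inequalities reversed whenever $\varphi$ touches $u_*$ from below.

Given $u_0$, let $g=u_0$ on $\{0\}\times\overline\Omega$ and $g=0$ on the rest of $\Sigma$. A subsolution with $u^*\le g$ on $\Sigma$, or a supersolution with $u_*\ge g$ on $\Sigma$, is said to be one \emph{with data $g$}. A function that is both is a \emph{solution with data $g$}.
\end{definition}

The second alternative in \eqref{e:sub} never occurs in the Dirichlet case. Since $M$ annihilates constants, these are the notions of \cite[Definitions 2.2, 3.1 and 5.3]{N}, with the supersolution conditions read symmetrically to the subsolution conditions. Three elementary facts will be used.

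\begin{itemize}
\item[(P1)] For a test function $\varphi$, both $M[\varphi]$ and $L[\varphi]$ are continuous on $(0,T]\times O$. Indeed, $|\varphi(t,x)-\varphi(t-\tau,x)|\le C\min\{\tau,1\}$ locally uniformly in $(t,x)$, and dominated convergence applies.
\item[(P2)] For a bounded usc subsolution $u$, \eqref{e:sub} holds as soon as $\varphi(z)=u(z)$ and $\varphi\ge u$ on $[0,T]\times N$, for some neighborhood $N$ of $x$ in $O$. To see this, replace $\varphi$ by $\chi\varphi+(1-\chi)\sup u$, where $\chi$ is a smooth cutoff in space that equals $1$ near $x$ and $0$ on $O\setminus N$.
\item[(P3)] A function $v$ is a supersolution exactly when $-v$ is a subsolution for the nonlinearity $-F(t,x,-w,-p,-X)$.
\end{itemize}

For a usc function $U:O\to\mathbf{R}$, we write $(p,X)\in\overline J^{2,+}U(\bar x)$ if there are points $x_j\in O$ and polynomials $P_j$ of degree at most two such that $U\le P_j$ near $x_j$ in $O$, $U(x_j)=P_j(x_j)$, and
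\begin{equation}\label{e:jet}
\big(x_j,U(x_j),\nabla P_j(x_j),\nabla^2P_j\big)\to\big(\bar x,U(\bar x),p,X\big).
\end{equation}
This is the usual closed superjet relative to $O$; adding $I/j$ to the approximating matrices absorbs the Taylor remainders. Put $\overline J^{2,-}V=-\overline J^{2,+}(-V)$. The following is \cite[Theorem 3.2]{CIL}, with the free parameter there equal to $\sigma/2$.

\begin{theorem}[Theorem of sums]\label{t:sums}
Let $O\subset\mathbf{R}^d$ be locally compact, let $U,-V:O\to\mathbf{R}$ be usc, and let $\sigma>0$. Suppose that $U(x)-V(y)-|x-y|^2/(2\sigma)$ has a maximum on $O\times O$ at $(\bar x,\bar y)$, and put $p=(\bar x-\bar y)/\sigma$. Then there are $X,Y\in\mathbf{S}^d$ such that $(p,X)\in\overline J^{2,+}U(\bar x)$, $(p,Y)\in\overline J^{2,-}V(\bar y)$, $\|X\|,\|Y\|\le4/\sigma$ and
\begin{equation}\label{e:matrix}
\begin{pmatrix}X&0\\0&-Y\end{pmatrix}\le\frac2\sigma\begin{pmatrix}I&-I\\-I&I\end{pmatrix}.
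\end{equation}
\end{theorem}

\section{Existence and uniqueness for the Dirichlet condition}
The assumptions and lemmas of this section are stated for both choices of $O$, so that they can be reused in Section 5. A modulus is a nondecreasing function $\omega:[0,\infty)\to[0,\infty]$ with $\omega(r)\to0$ as $r\to0$.
\begin{itemize}
\item[(A1)] $F$ is continuous on $(0,T]\times O\times\mathbf{R}\times\mathbf{R}^d\times\mathbf{S}^d$.
\item[(A2)] $F(t,x,w,p,X)$ is nondecreasing in $w$.
\item[(A3)] There is a modulus $\omega$ such that
$$
F\Big(t,y,w,\frac{x-y}{\sigma},Y\Big)-F\Big(t,x,w,\frac{x-y}{\sigma},X\Big)\le\omega\Big(|x-y|+\frac{|x-y|^2}{\sigma}\Big)
$$
whenever $t\in(0,T]$, $x,y\in O$, $w\in\mathbf{R}$, $\sigma>0$ and \eqref{e:matrix} holds.
\item[(A4)] $u_0\in C(\overline\Omega)$, and $u_0=0$ on $\partial\Omega$ in the Dirichlet case.
\end{itemize}
As usual, (A1) and (A3) imply degenerate ellipticity. If $X\le Y$ and $\varepsilon>0$, then
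$$
X\xi\cdot\xi-(Y+\varepsilon I)\eta\cdot\eta\le(\|Y\|+\|Y\|^2/\varepsilon)|\xi-\eta|^2,
$$
so the pair $X,Y+\varepsilon I$ satisfies \eqref{e:matrix} for small $\sigma$. For $x\in\Omega$, take $y=x-\sigma p$ in (A3), and let $\sigma\to0$ and then $\varepsilon\to0$. This gives $F(t,x,w,p,Y)\le F(t,x,w,p,X)$.

\begin{remark}\label{r:order}
In (A3) and (A8) as printed in \cite{N}, the points $x$ and $y$ are interchanged in the second argument of $F$. The order above is the standard one, and it is the order used in the proofs of \cite{N}. With the printed order both comparison theorems would be false. Take $\Omega=(-1,1)$ and $F=b(x)p-x$ with $b(x)=-\sgn(x)|x|^{1/2}$. The printed condition holds because $b$ is decreasing. The function
$$
w(t,x)=\sgn(x)\Big(\frac{t^\alpha}{\Gamma(1+\alpha)}+2|x|^{1/2}-\frac23|x|^{3/2}\Big)
$$
solves the equation classically for $x\ne0$, and $w_x(t,\pm1)=0$. At $x=0$, no test function touches $w^*$ from above or $w_*$ from below. So, in both cases, $w^*$ is a subsolution, $w_*$ is a supersolution, and they agree on $\Sigma$. Yet $w^*(t,0)>w_*(t,0)$ for $t>0$.
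\end{remark}

\subsection{Comparison principle}
The equation enters the argument only through the next lemma, whose proof occupies Section \ref{s:key}.

\begin{lemma}\label{l:key}
Assume (A1). Let $u$ be a bounded usc subsolution, let $\psi\in C^1([0,T])$, and set
$$
U(x)=\max_{t\in[0,T]}\{u(t,x)-\psi(t)\},\qquad x\in O.
$$
Suppose that for $x=\bar x$ the maximum is attained at a single point $\bar t$, and that $\bar t>0$. Let $(p,X)\in\overline J^{2,+}U(\bar x)$, with $p\cdot n(\bar x)>0$ if $\bar x\in\partial\Omega$. Then the integral $M[u](\bar t,\bar x)$ converges absolutely, and
$$
M[u](\bar t,\bar x)+F(\bar t,\bar x,u(\bar t,\bar x),p,X)\le0.
$$
\end{lemma}

By (P3), the reverse inequality holds for a bounded lsc supersolution $v$, with $V(y)=\min_s\{v(s,y)+\psi(s)\}$ and $(p,Y)\in\overline J^{2,-}V(\bar y)$. At a boundary point the requirement becomes $p\cdot n(\bar y)<0$.

\begin{theorem}[Comparison principle]\label{t:compD}
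In the Dirichlet case, assume (A1)--(A3). Let $u$ be a bounded usc subsolution and $v$ a bounded lsc supersolution. If $u\le v$ on $\Sigma$, then $u\le v$ on $Q$.
\end{theorem}

\begin{proof}
Suppose that $\theta:=\max_Q(u-v)>0$. The first three steps do not use the equation and are valid for either choice of $O$.

\emph{Step 1. Doubling the variables.} For $\sigma>0$ let $K_\sigma$ be the compact set $\{y\in\Omega:\dist(y,\partial\Omega)\ge\sigma\}$ if $O=\Omega$, and let $K_\sigma=\overline\Omega$ otherwise. By uniform continuity on compact sets, there is $\delta=\delta(\sigma)\in(0,\sigma]$ such that
\begin{equation}\label{e:time}
|F(t,y,w,p,Y)-F(s,y,w,p,Y)|\le\sigma
\end{equation}
whenever $t,s\in[\sigma,T]$, $|t-s|^2\le\delta$, $y\in K_\sigma$ and $|w|+|p|+\|Y\|\le\sigma^{-2}$. Let $(\bar t,\bar x,\bar s,\bar y)$, which depends on $\sigma$, be a maximum point on $Q\times Q$ of
$$
\Phi(t,x,s,y)=u(t,x)-v(s,y)-\frac{|x-y|^2}{2\sigma}-\frac{|t-s|^2}{2\delta}.
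$$
Since $\max\Phi\ge\theta$,
\begin{equation}\label{e:gap}
\theta+\frac{|\bar x-\bar y|^2}{2\sigma}+\frac{|\bar t-\bar s|^2}{2\delta}\le u(\bar t,\bar x)-v(\bar s,\bar y).
\end{equation}
The right side is bounded. Hence, along a sequence $\sigma\to0$, the points $(\bar t,\bar x)$ and $(\bar s,\bar y)$ have a common limit $(\hat t,\hat x)$. The upper limit of the right side is at most $(u-v)(\hat t,\hat x)\le\theta$. It follows that
\begin{equation}\label{e:pen}
|\bar x-\bar y|^2/\sigma\to0,\qquad|\bar t-\bar s|^2/\delta\to0,
\end{equation}
and that $(u-v)(\hat t,\hat x)=\theta$, so $(\hat t,\hat x)\notin\Sigma$. From now on $\sigma$ is so small that $\bar t,\bar s\ge\sigma$, $\bar x,\bar y\in K_\sigma$ and $|\bar t-\bar s|^2\le\delta$.

\emph{Step 2. Eliminating time.} Put $m=(\bar t+\bar s)/2$ and $\psi(t)=|t-m|^2/\delta$. By the parallelogram law,
$$
[u(t,x)-\psi(t)]-[v(s,y)+\psi(s)]-\frac{|x-y|^2}{2\sigma}=\Phi(t,x,s,y)-\frac{|t+s-\bar t-\bar s|^2}{2\delta}.
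$$
This expression is maximal at $(\bar t,\bar x,\bar s,\bar y)$, and it becomes strictly smaller if $t$ alone or $s$ alone is changed. Define
$$
U(x)=\max_{t\in[0,T]}\{u(t,x)-\psi(t)\},\qquad V(y)=\min_{s\in[0,T]}\{v(s,y)+\psi(s)\}.
$$
Then $U(\bar x)$ is attained only at $\bar t$, and $V(\bar y)$ only at $\bar s$. The functions $U$ and $-V$ are usc because $[0,T]$ is compact, and $U(x)-V(y)-|x-y|^2/(2\sigma)$ is maximal at $(\bar x,\bar y)$. Let $p,X,Y$ be given by Theorem \ref{t:sums}. Since $|p|+\|Y\|=O(1/\sigma)$, we obtain from \eqref{e:time}, (A3) and \eqref{e:pen} that
\begin{equation}\label{e:local}
F(\bar s,\bar y,w,p,Y)-F(\bar t,\bar x,w,p,X)\le\sigma+\omega\Big(|\bar x-\bar y|+\frac{|\bar x-\bar y|^2}{\sigma}\Big)=o(1),
\end{equation}
uniformly for $w$ in a bounded set.

\emph{Step 3. The memory terms.} For $\tau>0$ let
$$
D(\tau)=[u(\bar t,\bar x)-v(\bar s,\bar y)]-[u(\bar t-\tau,\bar x)-v(\bar s-\tau,\bar y)].
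$$
We have $|(\bar t-\tau)^+-(\bar s-\tau)^+|\le|\bar t-\bar s|$. Comparing the maximum of $\Phi$ with its value at $((\bar t-\tau)^+,\bar x,(\bar s-\tau)^+,\bar y)$ therefore gives $D(\tau)\ge0$. For $\tau\ge T$, \eqref{e:gap} gives $D(\tau)\ge\theta-[u(0,\bar x)-v(0,\bar y)]$, and the upper limit of the bracket is at most $(u-v)(0,\hat x)\le0$. Thus
\begin{equation}\label{e:memory}
\int_0^\infty D\,d\mu\ge c_0\theta-o(1).
\end{equation}

\emph{Step 4. The equation.} Since $\bar x,\bar y\in\Omega$, Lemma \ref{l:key} yields
$$
M[u](\bar t,\bar x)+F(\bar t,\bar x,u(\bar t,\bar x),p,X)\le0\le M[v](\bar s,\bar y)+F(\bar s,\bar y,v(\bar s,\bar y),p,Y).
$$
Both integrals converge absolutely, and their difference is $\int D\,d\mu$. By \eqref{e:gap}, $w:=u(\bar t,\bar x)>v(\bar s,\bar y)$, so (A2) gives
$$
\int_0^\infty D\,d\mu\le F(\bar s,\bar y,w,p,Y)-F(\bar t,\bar x,w,p,X).
$$
Together with \eqref{e:local} and \eqref{e:memory}, this forces $c_0\theta\le0$, a contradiction.
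\end{proof}

\subsection{Existence of a solution}
\begin{theorem}[Unique existence]\label{t:exD}
In the Dirichlet case, assume (A1)--(A4). Let $u_-$ be a subsolution and $u_+$ a supersolution, both with data $g$. Suppose that $(u_-)_*>-\infty$ and $(u_+)^*<\infty$ on $Q$, and that $(u_-)_*=(u_+)^*=g$ on $\Sigma$. Then there is exactly one solution $u$ with data $g$. It belongs to $C(Q)$ and satisfies $u_-\le u\le u_+$.
\end{theorem}

We need the two standard steps of Perron's method. Both hold for either choice of $O$.

\begin{lemma}\label{l:sup}
Assume (A1). If $S$ is a nonempty family of bounded usc subsolutions with a common upper bound, then $u=(\sup_{w\in S}w)^*$ is a subsolution.
\end{lemma}

\begin{proof}
Let $\varphi$ touch $u$ from above at $z_0=(t_0,x_0)$, and put $\varphi_\varepsilon=\varphi+\varepsilon|z-z_0|^2$. Choose $w_j\in S$ and $z_j\to z_0$ with $w_j(z_j)\to u(z_0)$. Let $N$ be a compact neighborhood of $x_0$ in $O$, and let $w_j-\varphi_\varepsilon$ attain its maximum $m_j$ over $[0,T]\times N$ at $z_j'$. For large $j$,
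$$
(w_j-\varphi_\varepsilon)(z_j)\le m_j\le-\varepsilon|z_j'-z_0|^2.
$$
The left side tends to $0$, so $m_j\to0$ and $z_j'\to z_0$. By (P2), $\varphi_\varepsilon+m_j$ satisfies \eqref{e:sub} at $z_j'$. Using (P1) and the continuity of $F$ and $n$, let $j\to\infty$ and then $\varepsilon\to0$. This gives \eqref{e:sub} for $\varphi$ at $z_0$.
\end{proof}

\begin{lemma}\label{l:bump}
Assume (A1) and (A3). If a bounded usc subsolution $u$ is not a supersolution, then there is a bounded usc subsolution $w$ such that $w=u$ on $\Sigma$ and $w>u$ at some point.
\end{lemma}

\begin{proof}
Some $\varphi$ touches $u_*$ from below at a point $z_0=(t_0,x_0)$ where $L[\varphi]<0$ and, if $x_0\in\partial\Omega$, also $\nabla\varphi\cdot n<0$. Put
$$
\zeta=\varphi+\varepsilon(r^2-|z-z_0|^2),\qquad B=\{z\in Q:|z-z_0|\le r\}.
$$
By (P1) we can fix $\varepsilon>0$ and then $r>0$ so small that $B\cap\Sigma=\emptyset$, $L[\zeta]<0$ on $B$, and $\nabla\zeta\cdot n<0$ at all points of $B$ with $x\in\partial\Omega$. Let $w=\max\{u,\zeta\}$ on $B$ and $w=u$ elsewhere. Then $w$ is bounded and usc. Since $\zeta\le\varphi\le u$ outside $B$, we have $w=\max\{u,\zeta\}$ on all of $[0,T]\times O$. Since $\zeta(z_0)>u_*(z_0)$, we have $w>u$ somewhere.

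Let $\xi$ touch $w$ from above at $z=(t,x)$. If $w(z)=u(z)$, then $\xi$ touches $u$, and \eqref{e:sub} holds. Otherwise $z\in B$ and $\xi$ touches $\zeta$ from above. If $x\in\partial\Omega$, differentiation along the inward normal gives $\nabla\xi\cdot n\le\nabla\zeta\cdot n<0$ at $z$. If $x\in\Omega$, then $M[\xi]\le M[\zeta]$, $\nabla\xi=\nabla\zeta$ and $\nabla^2\xi\ge\nabla^2\zeta$ at $z$, so $L[\xi](z)\le L[\zeta](z)<0$ by ellipticity. Hence $w$ is a subsolution.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exD}]
The functions $u_\pm$, and all solutions with data $g$, are bounded, because both of their envelopes are finite on the compact set $Q$. Let $S$ be the set of all bounded usc subsolutions with data $g$. It contains $(u_-)^*$. By comparison, every $w\in S$ satisfies $w\le(u_+)_*\le u_+$. Put $u=(\sup_{w\in S}w)^*$. Then $u_-\le u\le(u_+)^*$, so $u_*=u=g$ on $\Sigma$.

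Lemma \ref{l:sup} shows that $u\in S$. Thus $u$ is the largest element of $S$, and $u\le u_+$. By Lemma \ref{l:bump}, $u$ is a supersolution. Comparison gives $u\le u_*$, so $u$ is continuous. For any solution $\tilde u$ with data $g$, comparison also gives $\tilde u^*\le u\le\tilde u_*$, so $\tilde u=u$.
\end{proof}

\section{Proof of Lemma \ref{l:key}}\label{s:key}
Add a constant to $\psi$ so that $U(\bar x)=0$. Then $f:=\psi-u(\cdot,\bar x)$ is lsc and nonnegative, and it vanishes only at $\bar t$. Call $h\in C^1([0,T])$ \emph{admissible} if $h\ge0$ and $h<f$ on $\supp h$. In particular $\bar t\notin\supp h$.

\emph{Step 1.} We claim that for every admissible $h$,
\begin{equation}\label{e:claim}
M[\psi-h](\bar t)+F(\bar t,\bar x,u(\bar t,\bar x),p,X)\le0.
\end{equation}
Take $x_j$ and $P_j$ as in \eqref{e:jet}, and choose $t_j$ with $u(t_j,x_j)-\psi(t_j)=U(x_j)$. Since $U(x_j)\to0$ and $u$ is usc, every limit point $t$ of $(t_j)$ satisfies $f(t)\le0$. Hence $t_j\to\bar t$, and $u(t_j,x_j)\to\psi(\bar t)=u(\bar t,\bar x)$.

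Put $\eta=\psi-h$. On the compact set $\supp h$ we have $u(\cdot,\bar x)-\eta=h-f<0$. By upper semicontinuity, there are $c>0$ and a relatively open neighborhood $N$ of $\bar x$ in $O$ such that $u-\eta\le-c$ on $\supp h\times N$. For $t\notin\supp h$ we have $u-\eta=u-\psi\le U$. If $j$ is large, then $x_j\in N$ and $P_j(x_j)>-c$, and therefore
$$
u(t,x)-\eta(t)\le\max\{U(x),-c\}\le P_j(x)\quad\text{for all $t\in[0,T]$ and $x$ near $x_j$.}
$$
Equality holds at $(t_j,x_j)$, because $t_j\notin\supp h$ for large $j$. By (P2), the function $\eta(t)+P_j(x)$ satisfies \eqref{e:sub} at $(t_j,x_j)$. The boundary alternative is excluded for large $j$: either $\bar x\in\Omega$, or $p\cdot n(\bar x)>0$ and $n$ is continuous. Thus
$$
M[\eta](t_j)+F\big(t_j,x_j,u(t_j,x_j),\nabla P_j(x_j),\nabla^2P_j\big)\le0.
$$
The function $\eta$ does not depend on $j$, so (P1) and (A1) give \eqref{e:claim} in the limit.

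\emph{Step 2.} There are admissible functions $h_k$ that converge pointwise to $f$. Indeed, the continuous functions $f_k(t)=\min_s\{f(s)+k|t-s|\}$ increase to $f$. Mollify $(f_k-2/k)^+$ so finely that the result $h_k\ge0$ differs from it by less than $1/k$ and has its support in $\{f_k>1/k\}$. On that set, $h_k<\max\{f_k-1/k,1/k\}<f$.

Since $h_k\ge0=h_k(\bar t)$, the integrand of $M[\psi-h_k](\bar t)$ is bounded below by the fixed $\mu$-integrable function $\psi(\bar t)-\psi(\bar t-\tau)$. It converges for every $\tau$ to $u(\bar t,\bar x)-u(\bar t-\tau,\bar x)$. Fatou's lemma and \eqref{e:claim} show that this limit is $\mu$-integrable and that
$$
M[u](\bar t,\bar x)\le-F(\bar t,\bar x,u(\bar t,\bar x),p,X).
$$
This proves the lemma.\qed

\section{Existence and uniqueness for the Neumann condition}
Now $O=\overline\Omega$ and $\Omega$ is of class $C^1$. With this choice, (A1)--(A4) are the conditions (A6)--(A8) and (A10) of \cite{N}. The two remaining conditions of that paper are the following.
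\begin{itemize}
\item[(N1)] There is $r>0$ such that, for every $x\in\partial\Omega$, the closed ball of radius $r$ centered at $x+rn(x)$ does not meet $\Omega$.
\item[(N2)] There are a modulus $\omega_2$ and a neighborhood $W$ of $\partial\Omega$ in $\overline\Omega$ such that
$$
|F(t,x,w,p,X)-F(t,x,w,q,Y)|\le\omega_2(|p-q|+\|X-Y\|)\quad\text{whenever $x\in W$.}
$$
\end{itemize}
Expanding $|y-x-rn(x)|^2\ge r^2$, we see that (N1) implies
\begin{equation}\label{e:sphere}
(x-y)\cdot n(x)\ge-\frac{|x-y|^2}{2r}\quad\text{for $x\in\partial\Omega$, $y\in\overline\Omega$.}
\end{equation}

\begin{theorem}[Comparison principle]\label{t:compN}
In the Neumann case, assume (A1)--(A3), (N1) and (N2). Let $u$ be a bounded usc subsolution and $v$ a bounded lsc supersolution. If $u(0,\cdot)\le v(0,\cdot)$ on $\overline\Omega$, then $u\le v$ on $Q$.
\end{theorem}

\begin{proof}
Choose a smooth $\phi\ge0$ on $\mathbf{R}^d$ that satisfies $\nabla\phi\cdot n\ge1$ on $\partial\Omega$ and vanishes near $\overline\Omega\setminus W$. To obtain one, mollify a $C^1$ defining function of $\Omega$, scale it, add a constant, and multiply by a cutoff equal to $1$ near $\partial\Omega$ (compare \cite[Lemma 7.6]{CIL}). Let $\kappa=\max_{\overline\Omega}(|\nabla\phi|+\|\nabla^2\phi\|)$.

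Suppose that $\max_Q(u-v)>0$. Fix $\rho>0$ so small that $\theta:=\max_Q(u-v-2\rho\phi)$ satisfies
\begin{equation}\label{e:rho}
c_0\theta>2\omega_2(\kappa\rho).
\end{equation}
The functions $u-\rho\phi$ and $v+\rho\phi$ are ordered on $\Sigma$. Apply Steps 1--3 of the proof of Theorem \ref{t:compD} to them. This gives $\bar t,\bar x,\bar s,\bar y,\psi,p,X,Y$ for which \eqref{e:pen}, \eqref{e:local} and \eqref{e:memory} hold. Since $\phi\ge0$, we still have $u(\bar t,\bar x)>v(\bar s,\bar y)$.

As $\phi$ is independent of time, removing $\rho\phi$ changes neither $D$ nor the times at which the extrema in Step 2 are attained. If $U$ and $V$ are now formed from $u$ and $v$ themselves, then
\begin{align*}
(p_1,X_1)&:=(p+\rho\nabla\phi(\bar x),\,X+\rho\nabla^2\phi(\bar x))\in\overline J^{2,+}U(\bar x),\\
(p_2,Y_2)&:=(p-\rho\nabla\phi(\bar y),\,Y-\rho\nabla^2\phi(\bar y))\in\overline J^{2,-}V(\bar y).
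\end{align*}
By \eqref{e:sphere} and \eqref{e:pen}, for small $\sigma$,
\begin{align*}
p_1\cdot n(\bar x)&\ge\rho-\frac{|\bar x-\bar y|^2}{2r\sigma}>0&&\text{if $\bar x\in\partial\Omega$,}\\
p_2\cdot n(\bar y)&\le-\rho+\frac{|\bar x-\bar y|^2}{2r\sigma}<0&&\text{if $\bar y\in\partial\Omega$.}
\end{align*}
So Lemma \ref{l:key} applies to both $u$ and $v$. With $w=u(\bar t,\bar x)$, we obtain from it, (A2) and (N2) that
\begin{align*}
\int_0^\infty D\,d\mu&\le F(\bar s,\bar y,w,p_2,Y_2)-F(\bar t,\bar x,w,p_1,X_1)\\
&\le F(\bar s,\bar y,w,p,Y)-F(\bar t,\bar x,w,p,X)+2\omega_2(\kappa\rho).
\end{align*}
Here we used that the derivatives of $\phi$ vanish on $\overline\Omega\setminus W$. Now \eqref{e:local} and \eqref{e:memory} give $c_0\theta\le2\omega_2(\kappa\rho)$, contrary to \eqref{e:rho}.
\end{proof}

\begin{theorem}[Unique existence]\label{t:exN}
In the Neumann case, assume (A1)--(A4), (N1) and (N2). Let $u_-$ be a subsolution and $u_+$ a supersolution, both with data $g$. Suppose that $(u_-)_*>-\infty$ and $(u_+)^*<\infty$ on $Q$, and that $(u_-)_*(0,\cdot)=(u_+)^*(0,\cdot)=u_0$. Then there is exactly one solution $u$ with data $g$. It belongs to $C(Q)$ and satisfies $u_-\le u\le u_+$.
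\end{theorem}

\begin{proof}
Lemmas \ref{l:sup} and \ref{l:bump} were proved for both choices of $O$. The proof of Theorem \ref{t:exD} therefore applies word for word, with Theorem \ref{t:compN} as the comparison principle.
\end{proof}

\begin{remark}
The four theorems hold for any nonnegative Borel measure $\mu$ on $(0,\infty)$ that satisfies \eqref{e:mu}, since nothing else about $\mu$ was used. For the Caputo derivative of order $\alpha$, the integral in \eqref{e:mu} equals $1/\Gamma(2-\alpha)$, which is bounded in $\alpha$. Hence they cover the distributed order derivative $\int\partial_t^\alpha\,d\nu(\alpha)$ for every nonzero finite measure $\nu\ge0$ on $(0,1)$, a case left open in \cite{N}.

One may also add a term $\lambda\partial_t$ with $\lambda\ge0$. Lemma \ref{l:key} then contributes $\lambda\psi'(\bar t)$ for $u$ and $-\lambda\psi'(\bar s)$ for $v$. These are equal, because $m$ is the midpoint of $\bar t$ and $\bar s$. In Lemma \ref{l:bump} one uses in addition that $\partial_t\xi\le\partial_t\zeta$ at the contact point. This covers the multi-term equations of \cite[Remark 2.4]{N}, apart from the classical parabolic case in which every order equals one.
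\end{remark}

\end{document}
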